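\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cinf}{C^\infty}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\title{A short proof of the smooth convergence of leafwise heat flow
for Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\'Alvarez L\'opez and Kordyukov showed that, for a Riemannian foliation
of a closed manifold with a bundle-like metric, leafwise heat flow
converges in the $\cinf$ topology and yields a leafwise Hodge
decomposition. A short proof is given of this theorem and of their general
version for leafwise elliptic complexes. It rests on one a priori
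inequality for smooth sections, in which time does not appear.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $\F$ be a smooth foliation of a closed Riemannian manifold $M$. Heat
that diffuses only along the leaves gains no regularity across them. So it
is not clear that a smooth initial state has a smooth limit at infinite
time. \'Alvarez L\'opez and Kordyukov \cite{AK} found conditions under
which it does, and the purpose of this paper is to give a simpler proof of
their result.

Consider a first order leafwise elliptic differential complex $d$ on the
smooth sections $\cinf(E)$ of a $\mathbb Z$-graded Riemannian vector bundle
$E$. Write $\delta$ for its formal adjoint on $M$, and put $D=d+\delta$ and
$\D=D^2$. Leafwise ellipticity says that the leading symbol of $D$ is
invertible at every covector that does not vanish on $T\F$. An operator is
\emph{transversely elliptic} if its leading symbol is invertible at every
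nonzero covector that does vanish on $T\F$.

On a closed manifold, every power of a symmetric first order differential
operator is essentially self-adjoint \cite[Theorem~2.2]{Chernoff}. Thus
$e^{-t\D}$ is defined on $L^2(E)$. Let $\Pi=e^{-\infty\D}$ be the
orthogonal projection onto the $L^2$ kernel of $\D$. For $\phi\in L^2(E)$,
the path $t\mapsto e^{-t\D}\phi$ is continuous from $[0,\infty]$ to
$L^2(E)$ by the spectral theorem. In the statements below, kernels, images
and closures are taken in the Fr\'echet space of smooth sections.

\begin{thm}[\'Alvarez L\'opez--Kordyukov]\label{t:general}
Assume that
\begin{equation}\label{e:key}
Ad-\eps\,dA=Gd+dH\;,\qquad A\delta-\eps\,\delta A=K\delta+\delta L
\end{equation}
on $\cinf(E)$, where $\eps=\pm1$, $A$ is a transversely elliptic
differential operator of order one, and $G,H,K,L$ are differential
operators of order zero. Then $(t,\phi)\mapsto e^{-t\D}\phi$ maps
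$[0,\infty]\times\cinf(E)$ continuously to $\cinf(E)$. In particular, $\Pi$
acts continuously on $\cinf(E)$. Moreover
\[
\cinf(E)=\ker\D\oplus\overline{\im\D}
=(\ker d\cap\ker\delta)\oplus\overline{\im d}\oplus\overline{\im\delta}\;.
\]
\end{thm}

The principal example comes from \emph{Riemannian foliations}. These are
the foliations that admit a \emph{bundle-like} metric, for which the leaves
are locally the fibers of Riemannian submersions \cite{Reinhart}. The
splitting $TM=T\F^\perp\oplus T\F$ decomposes the de~Rham algebra $\Omega$
of $M$ into the spaces
\[
\Omega^{u,v}=\cinf\Bigl(\textstyle\bigwedge^uT\F^{\perp*}\otimes
\bigwedge^vT\F^*\Bigr)\;,
\]
and the exterior derivative into components $d_{0,1}+d_{1,0}+d_{2,-1}$ of
the indicated bidegrees. Let $\delta_{0,-1}$ be the formal adjoint of
$d_{0,1}$, let $\D_0=(d_{0,1}+\delta_{0,-1})^2$, and let $\Pi$ now refer
to $\D_0$.

\begin{thm}[\'Alvarez L\'opez--Kordyukov]\label{t:deRham}
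If $\F$ is Riemannian and the metric of $M$ is bundle-like, then
$(t,\alpha)\mapsto e^{-t\D_0}\alpha$ maps $[0,\infty]\times\Omega$
continuously to $\Omega$. In particular, $\Pi$ acts continuously on
$\Omega$. Moreover
\[
\Omega=\ker\D_0\oplus\overline{\im\D_0}
=(\ker d_{0,1}\cap\ker\delta_{0,-1})\oplus\overline{\im d_{0,1}}
\oplus\overline{\im\delta_{0,-1}}\;.
\]
\end{thm}

For general foliations the smooth leafwise Hodge decomposition can fail
\cite{DS}.

The proof in \cite{AK} starts from Roe's finite time regularity theorem
\cite{Roe}. It then carries six assertions through an induction on the
Sobolev order: three heat estimates, strong convergence, and two
decomposition statements. Each step uses the Hodge projections of the
previous step and an analysis of singular Duhamel integrals, once for
boundedness and again for convergence. The later treatments that we know
adapt this argument, to bounded geometry in \cite{Sanguiao} and \cite{AKL},
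and to families of coverings in \cite{SoSu}.

In Section~\ref{sec:general} the induction concerns one inequality
(Lemma~\ref{l:apriori}), and involves only differential operators applied
to smooth sections. That inequality bounds the resolvent of $D$ in Sobolev
spaces. Cauchy's formula then bounds $e^{-t\D}$ for all $t$ at once, and
convergence follows by compactness. Neither Roe's theorem nor Duhamel's
formula is needed, and the Hodge projections appear only in the conclusion.
Section~\ref{sec:deRham} deduces Theorem~\ref{t:deRham}, using an operator
$A$ that anticommutes with $d_{0,1}$ by construction.

No result of \cite{AK} is used, but two of its ideas are kept: gaining one
derivative at a time from the pair $(D,A)$, and the final passage from
convergence to the decomposition by means of \eqref{e:split} below.
Estimating the resolvent outside a double sector is suggested by the $L^2$
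theory of perturbed Hodge--Dirac operators of Axelsson, Keith and McIntosh
\cite[Section~2]{AKM}; the case $k=0$ of Lemma~\ref{l:apriori} is an
elementary relative of their resolvent bound. The method of continuity and
the contour integral for a semigroup are classical \cite{Kato}.

We write $W^k(E)$ for the $k$th Sobolev space and $\|\cdot\|_k$ for its
norm, $\|\cdot\|_0$ being the $L^2$ norm. The symbol $\lesssim$ denotes an
inequality up to a constant that may depend on $k$, but not on the sections
involved or on the parameters $z$ and $t$. Real bundles are complexified,
which does not affect the statements, and scalar products are linear in the
first variable.

\section{The general theorem}\label{sec:general}

Here we prove Theorem~\ref{t:general}. At each nonzero covector, the
leading symbol of $D$ or that of $A$ is invertible. So $D^2+A^*A$ is
elliptic, and its elliptic estimate
$\|\phi\|_{k+1}\lesssim\|\phi\|_k+\|(D^2+A^*A)\phi\|_{k-1}$ gives
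\begin{equation}\label{e:elliptic}
\|\phi\|_{k+1}\lesssim\|\phi\|_k+\|D\phi\|_k+\|A\phi\|_k\;.
\end{equation}
We use \eqref{e:key} in the form
\begin{equation}\label{e:intertwine}
d(A+\eps H)=\eps(A-G)d\;,\qquad\delta(A+\eps L)=\eps(A-K)\delta\;.
\end{equation}

The aim is to estimate $\phi$ in terms of $(z-D)\phi$ for $z$ in the double
cone
\[
\Sigma=\{z\in\mathbb C : |z|<3\,|\Ima z|\}\;.
\]
By \eqref{e:intertwine}, applying $A$ to $d\phi+\delta\phi$ leaves $d$ and
$\delta$ acting on two different sections. We therefore allow them
different arguments from the start. For $z\in\Sigma$, let
\[
V_z=\{(a,b,x,y)\in\cinf(E)^4 : da=zx,\ \delta b=zy\}\;,
\]
and define $T:\cinf(E)^4\to\cinf(E)^2$ by
\[
T(a,b,x,y)=(a-x-y,\ b-x-y)\;.
\]
The norm of a tuple is the sum of the norms of its entries. The operators
$D$ and $A$ act on tuples entrywise, and so they commute with $T$.

\begin{lem}\label{l:apriori}
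For each integer $k\ge0$, we have $\|w\|_k\lesssim\|Tw\|_k$ for all
$z\in\Sigma$ and $w\in V_z$.
\end{lem}

\begin{proof}
Write $w=(a,b,x,y)$ and $Tw=(f,g)$, so that $a=x+y+f$ and $b=x+y+g$. Since
$d^2=0$, the sections $x$ and $y$ are orthogonal in $L^2(E)$. Hence the
identity $\langle da,b\rangle=\langle a,\delta b\rangle$ reads
\[
z\,\|x\|_0^2-\bar z\,\|y\|_0^2
=\bar z\,\langle f,y\rangle-z\,\langle x,g\rangle\;.
\]
Taking imaginary parts and dividing by $\Ima z$, we get
\[
\|x\|_0^2+\|y\|_0^2\le3\,(\|f\|_0\|y\|_0+\|x\|_0\|g\|_0)\;.
\]
So $\|x\|_0$ and $\|y\|_0$ are at most $3\|Tw\|_0$, and the case $k=0$
follows.

Assume the lemma for $k$. Then $\|w\|_k\lesssim\|Tw\|_{k+1}$, and by
\eqref{e:elliptic} it remains to bound $\|Dw\|_k$ and $\|Aw\|_k$ in the
same way.

Since $dD=D\delta$ and $\delta D=Dd$, the tuple $(Db,Da,Dy,Dx)$ lies in
$V_z$. Its image under $T$ is $(Dg,Df)$. Hence
\[
\|Dw\|_k\lesssim\|DTw\|_k\lesssim\|Tw\|_{k+1}\;.
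\]

Next, consider the zero order operator $Bw=(\eps Ha,\eps Lb,-Gx,-Ky)$. By
\eqref{e:intertwine}, the tuple $Aw+Bw$ lies in $V_{\eps z}$, and
$\eps z\in\Sigma$. Hence
\[
\|Aw\|_k\lesssim\|ATw+TBw\|_k+\|Bw\|_k
\lesssim\|Tw\|_{k+1}+\|w\|_k\lesssim\|Tw\|_{k+1}\;.\qedhere
\]
\end{proof}

For $\phi\in\cinf(E)$, the choice $w=(z\phi,z\phi,d\phi,\delta\phi)$ gives
\begin{equation}\label{e:apriori}
|z|\,\|\phi\|_k+\|d\phi\|_k+\|\delta\phi\|_k\lesssim\|(z-D)\phi\|_k\;,
\qquad z\in\Sigma\;.
\end{equation}
Letting $z\to0$, we also get
\begin{equation}\label{e:split}
\|d\phi\|_k+\|\delta\phi\|_k\lesssim\|D\phi\|_k\;.
\end{equation}

Let $(z-D)^{-1}$ denote the resolvent of the self-adjoint closure $\bar D$
in $L^2(E)$. We must check that it preserves regularity. Even Sobolev
orders will suffice, as they define the $\cinf$ topology.

\begin{lem}\label{l:resolvent}
For even $k\ge0$ and $z\in\Sigma$, the operator $(z-D)^{-1}$ preserves
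$W^k(E)$, and its norm on that space is $\lesssim1/|z|$.
\end{lem}

\begin{proof}
It is enough to show that $(z-D)\cinf(E)$ is dense in $W^k(E)$. Indeed, if
the $\phi_j$ are smooth and $(z-D)\phi_j\to\psi$ in $W^k(E)$, then
\eqref{e:apriori} shows that $\phi_j$ has a limit in $W^k(E)$, of norm
$\lesssim\|\psi\|_k/|z|$. This limit equals the $L^2$ limit
$(z-D)^{-1}\psi$.

Take a connection $\nabla$ on $E$. The differential operator
$\Lambda=(1+\nabla^*\nabla)^{k/2}$ is an isomorphism $W^k(E)\to L^2(E)$ and
a bijection of $\cinf(E)$. Its leading symbol is scalar, so $[\Lambda,D]$
has order at most $k$, and $R=[\Lambda,D]\Lambda^{-1}$ is bounded on
$L^2(E)$. The closed operator $D'=\bar D+R$ has $\cinf(E)$ as a core, where
it equals $\Lambda D\Lambda^{-1}$. Thus \eqref{e:apriori} provides $c>0$
with
\[
c\,|z|\,\|\psi\|_0\le\|(z-D')\psi\|_0\;,\qquad
z\in\Sigma\;,\quad\psi\in\operatorname{dom}D'\;.
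\]
By the Neumann series, if the resolvent set of $D'$ contains a point
$z\in\Sigma$, then it contains the open disk of radius $c|z|$ about $z$. Its
intersection with $\Sigma$ is therefore both open and closed in $\Sigma$.
Since $\bar D$ is self-adjoint, this resolvent set contains every $z$ with
$|\Ima z|>\|R\|$. So it meets both components of $\Sigma$, and hence
contains $\Sigma$. It follows that $(z-D')\cinf(E)=\Lambda(z-D)\cinf(E)$ is
dense in $L^2(E)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Let $\gamma$ be the positively oriented boundary of the region
$|\Ima z|\le1+\frac12|\Rea z|$, in which $e^{-z^2}$ has Gaussian decay.
Note that $\gamma\subset\Sigma$ and that $|\Ima z|\ge1$ on $\gamma$.
Cauchy's formula and the spectral theorem give
\begin{equation}\label{e:Cauchy}
e^{-t\D}=\frac1{2\pi i}\int_\gamma e^{-z^2}\,(z-\sqrt t\,D)^{-1}\,dz\;,
\qquad0<t<\infty\;.
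\end{equation}
Let $k$ be even. Since $\Sigma$ is a cone, Lemma~\ref{l:resolvent} shows
that
\[
(z-\sqrt t\,D)^{-1}=t^{-1/2}\,(t^{-1/2}z-D)^{-1}
\]
has norm $\lesssim1/|z|\le1$ on $W^k(E)$. It is norm continuous in $z$ by
the resolvent identity. So \eqref{e:Cauchy} converges in the operator norm
of $W^k(E)$, and
\begin{equation}\label{e:bounded}
\|e^{-t\D}\phi\|_k\lesssim\|\phi\|_k\;,\qquad0\le t<\infty\;.
\end{equation}

Fix $\phi\in\cinf(E)$. By \eqref{e:bounded}, the orbit
$\{e^{-t\D}\phi:0\le t<\infty\}$ is a bounded subset of $\cinf(E)$. Its
closure $C$ in $\cinf(E)$ is compact by the Arzel\`a--Ascoli theorem. Hence
$C$ is closed in $L^2(E)$, and the $\cinf$ and $L^2$ topologies agree on
$C$. The path $t\mapsto e^{-t\D}\phi$ is $L^2$ continuous on $[0,\infty]$,
so $\Pi\phi\in C$ and the path is $\cinf$ continuous on $[0,\infty]$. In
particular, \eqref{e:bounded} extends to $t=\infty$. The operators
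$e^{-t\D}$, $t\in[0,\infty]$, are thus equicontinuous on $\cinf(E)$, and
continuity in $(t,\phi)$ follows.

Finally, the smooth sections $\psi_t=\int_0^te^{-s\D}\phi\,ds$ satisfy
\[
\D\psi_t=\phi-e^{-t\D}\phi\longrightarrow\phi-\Pi\phi
\quad\text{in }\cinf(E)\text{ as }t\to\infty\;.
\]
By \eqref{e:split} applied to $D(\psi_t-\psi_s)$, both $d\delta\psi_t$ and
$\delta d\psi_t$ are Cauchy in $\cinf(E)$ as $t\to\infty$. Therefore
\[
\phi=\Pi\phi+\lim_{t\to\infty}\D\psi_t
=\Pi\phi+\lim_{t\to\infty}d\delta\psi_t+\lim_{t\to\infty}\delta d\psi_t\;.
\]
Here $\Pi\phi\in\ker\D$, and $\ker\D=\ker d\cap\ker\delta$ because
$\langle\D\psi,\psi\rangle=\|d\psi\|_0^2+\|\delta\psi\|_0^2$. This gives
both decompositions. The sums are direct since their terms are orthogonal
in $L^2(E)$.
\end{proof}

\begin{rem}
The quantitative by-products of the original proof are also recovered.
Inserting $z^j$ in \eqref{e:Cauchy} gives
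$\|D^je^{-t\D}\phi\|_k\lesssim t^{-j/2}\|\phi\|_k$. The projections $\Pi$,
$P$ and $Q$ onto $\ker\D$, $\overline{\im d}$ and $\overline{\im\delta}$
are bounded for $\|\cdot\|_k$, by \eqref{e:bounded} and \eqref{e:split}.
These bounds pass from even $k$ to all $k$ by interpolation and duality. By
\eqref{e:intertwine}, the four operators $\Pi(A-G)P$, $\Pi(A-K)Q$,
$Q(A+\eps H)\Pi$ and $P(A+\eps L)\Pi$ vanish. Hence
\[
[A,\Pi]=-\eps\,(QH+PL)\Pi-\Pi(GP+KQ)
\]
is bounded on every $W^k(E)$, a fact used in \cite{AK} to study the
spectral sequence of $\F$.
\end{rem}

\section{Case of Riemannian foliations}\label{sec:deRham}

Comparing bidegrees in the Leibniz rule and in the vanishing of the square
of the exterior derivative, we see that $d_{0,1}$ and $d_{1,0}$ are
antiderivations with
\begin{equation}\label{e:anticommute}
d_{0,1}^2=0\;,\qquad d_{0,1}d_{1,0}+d_{1,0}d_{0,1}=0\;.
\end{equation}
The leading symbol of $d_{0,1}$ is exterior multiplication by the leafwise
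part of the covector, so $d_{0,1}$ is a leafwise elliptic complex. Thus
Theorem~\ref{t:deRham} follows from Theorem~\ref{t:general} and the next
proposition, which gives \eqref{e:key} with $\eps=-1$, $G=H=0$ and $L=K$.

\begin{prop}\label{p:A}
For a bundle-like metric, $\Omega$ carries a transversely elliptic first
order differential operator $A$ and a zero order operator $K$ such that
\[
Ad_{0,1}+d_{0,1}A=0\;,\qquad
A\delta_{0,-1}+\delta_{0,-1}A=K\delta_{0,-1}+\delta_{0,-1}K\;.
\]
\end{prop}

\begin{proof}
Let $U\to N$ be a Riemannian submersion defining $\F$ on a small open set
$U$. An orthonormal coframe of $N$ pulls back to an orthonormal frame
$\theta^1,\dots,\theta^q$ of $T\F^{\perp*}$ over $U$. The exterior
derivative of $\theta^i$ is also a pull-back, so it has bidegree $(2,0)$,
and $d_{0,1}\theta^i=0$. Let $\star_\perp$ be the star operator of
$\bigwedge T\F^{\perp*}$ for the orientation given by this frame. Define a
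bundle automorphism $S$ over $U$ by
\[
S(\beta\wedge\alpha)=\beta\wedge\star_\perp\alpha\;,\qquad
\beta\in\Omega^{0,v}(U)\;,\quad\alpha\in\Omega^{u,0}(U)\;.
\]
The operator $\star_\perp$ permutes the monomials $\theta^I$ up to constant
signs, and $d_{0,1}(\beta\wedge\theta^I)=d_{0,1}\beta\wedge\theta^I$. Hence
$S$ commutes with $d_{0,1}$. Other choices change $S$ only by a locally
constant sign, so
\[
\delta'=(-1)^u\,S^{-1}d_{1,0}\,S\quad\text{on }\Omega^{u,v}
\]
is defined on all of $M$. By \eqref{e:anticommute}, and since $d_{0,1}$
preserves $u$, the operator $A=d_{1,0}+\delta'$ anticommutes with
$d_{0,1}$.

To find the symbol of $A$, take a smooth real function $f$, put
$\xi=d_{1,0}f$, and let $i_\xi$ be the adjoint of
$\xi\wedge{}=[d_{1,0},f]$. From the identity
$\xi\wedge\star_\perp\alpha=(-1)^{u-1}\star_\perp i_\xi\alpha$ we get
\[
[\delta',f](\beta\wedge\alpha)
=(-1)^{u+v}\,\beta\wedge\star_\perp^{-1}(\xi\wedge\star_\perp\alpha)
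=(-1)^{v-1}\,\beta\wedge i_\xi\alpha
=-i_\xi(\beta\wedge\alpha)\;.
\]
Thus $[A,f]=\xi\wedge{}-i_\xi$. This endomorphism has square $-|\xi|^2$, so
$A$ is transversely elliptic. It is also skew-adjoint, so
$[A^*,f]=-[A,f]^*=[A,f]$, which means that $K=A-A^*$ has order zero. The
adjoint of the first equation of the statement is
$A^*\delta_{0,-1}+\delta_{0,-1}A^*=0$, and substituting $A^*=A-K$ gives the
second.
\end{proof}

\begin{rem}
On basic forms, $\delta'$ is the familiar transverse codifferential (see
\cite{Tondeur}). In \cite{AK} the role of $A$ is played by the symmetric
operator $d_{1,0}+d_{1,0}^*$, and \eqref{e:key} is checked by
differentiating the leafwise star operator in transverse directions. The
two choices of $A$ differ by an operator of order zero. Giving up symmetry
is what removes that computation.
\end{rem}

\end{document}
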